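\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Reversal of the Nelson-Seiberg theorem\\
       and the vacuum energy of generic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the sufficient condition in the Nelson-Seiberg theorem is reversed at high degree.  Take a generic Wess-Zumino model with any compact symmetry group and a superpotential of degree above a threshold set by the symmetry.  If it has ground states and each of them breaks all continuous R-symmetries, then they are supersymmetric.  Thus every such R-symmetric model is a counterexample to the theorem.  For a single R-symmetry with rational charges, the vacuum energy at high degree is positive if and only if no R-charge is negative and there are more fields of R-charge $2$ than of R-charge $0$.  For Abelian symmetries and any degree, including the renormalizable case, we show that the vacuum energy equals that of a canonical O'Raifeartaigh subsystem, and obtain a necessary and sufficient combinatorial condition for it to vanish.  A renormalizable model with seven fields satisfies this condition while escaping both the field counting conditions and the symmetry test for runaway directions.
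\end{abstract}

\section{Introduction}

According to the Nelson-Seiberg theorem~\cite{NS}, a generic $\mathcal{N} = 1$ Wess-Zumino model needs an R-symmetry in order to break supersymmetry (SUSY) at its true vacuum, and does break SUSY if that R-symmetry is spontaneously broken.  The revised theorem~\cite{KLS, LS1} predicts SUSY breaking when fields of R-charge $2$ outnumber fields of R-charge $0$.  Both sufficiency statements have exceptions with generic coefficients~\cite{Ray, STY1, AS}, many of which are explained by a counting condition involving pairs of oppositely R-charged fields~\cite{STY2}.  Brister and Sun~\cite{BS} found a nine-field counterexample outside this condition.  Nakayama and Yoshida~\cite{NY} then found others with as few as five fields, and observed that such a counterexample can survive non-renormalizable polynomial terms.  A survey of renormalizable models with up to five fields lists $19$ exceptions among $859$ models~\cite{BKLRS}.

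In this work we pass from families of examples to statements about all generic models.  We study the vacuum energy $E$, defined as the infimum of the scalar potential.  A model has a SUSY breaking global minimum only if $E > 0$.  There are two main results.
\begin{enumerate}
\item For any compact symmetry group, Abelian or not, and any sufficiently high degree of the superpotential, a SUSY breaking ground state is always degenerate with one that preserves a continuous R-symmetry.  So a model whose ground states all break the R-symmetries is always a counterexample to the Nelson-Seiberg theorem.  For a single R-symmetry this gives a field counting rule for $E > 0$ which has no exceptions (Theorem~\ref{th:main}, Corollaries~\ref{co:rev} and~\ref{co:count}).
\item For Abelian symmetries and any fixed degree, $E$ is determined by a canonical set of fields in which the superpotential is linear.  Whether $E$ vanishes is decided by a finite test on the exponents of the superpotential (Theorems~\ref{th:core} and~\ref{th:bal}).
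\end{enumerate}

The closest earlier results concern runaway directions.  Ferretti~\cite{Ferretti} showed that spontaneous R-symmetry breaking implies metastability in a class of renormalizable models with integer R-charges.  Byakti~\cite{Byakti} argued through a field redefinition that one field of R-charge outside $[0, 2]$ produces a runaway.  Sun and Wei~\cite{SW} pointed out that this argument assumes a genericity which polynomial superpotentials need not have, and that it fails for renormalizable models.  They also showed that a negative R-charge is necessary for a runaway generated by the R-symmetry.  Corollary~\ref{co:count} proves a corrected form of Byakti's claim, with an explicit bound on the degree.

Section 2 fixes the notation and recalls the known conditions for $E = 0$.  Section 3 proves two lemmas on generic superpotentials.  Section 4 derives the reversed theorem, and Section 5 the exact condition at fixed degree.  Section 6 applies the results to known models and to a new one.  Section 7 discusses their scope.

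\section{The known conditions for zero vacuum energy}

We take $n$ chiral fields $\phi_i$, a polynomial superpotential $W$ and a minimal K\"ahler potential, so that
\begin{equation}
V = \sum_i \lvert \partial_i W \rvert^2, \qquad
E = \inf_{\phi \in \mathbb{C}^n} V(\phi).
\end{equation}
A \emph{ground state} is a point where $V = E$.  If $E = 0$, then either the ground states are SUSY vacua, or there is no ground state and the model has a SUSY runaway.

The symmetry is a closed subgroup $G \subset U(n)$ together with a character $\chi \colon G \to U(1)$.  We say that a polynomial $f$ has charge $\chi^k$ if $f(g \phi) = \chi(g)^k f(\phi)$ for all $g \in G$.  The superpotential has charge $\chi$.  A \emph{continuous R-symmetry} is a $U(1)$ subgroup of $G$ on which $\chi$ is non-trivial, and its charges $r_i$ are normalized so that $W$ has R-charge $2$.  A \emph{generic model of degree $d$} has as its superpotential a combination of all polynomials of charge $\chi$ and degree at most $d$.  Here and below, generic means that the coefficients lie outside a proper algebraic subset.  Renormalizable models have $d = 3$.

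Let $N_X$ be the number of independent linear polynomials of charge $\chi$.  We choose orthonormal field coordinates which include a basis $X_1, \dots, X_{N_X}$ of them.  Only these fields can appear in linear terms of $W$, so the origin is a SUSY vacuum if $N_X = 0$.  For $G = U(1)_R$ they are the R-charge $2$ fields, and we write $N_Y$ for the number of R-charge $0$ fields $Y_j$.

Two general sufficient conditions for $E = 0$ are in use.  First, a generic renormalizable R-symmetric model has a SUSY vacuum if~\cite{STY2, LS2}
\begin{equation} \label{eq:count}
N_X \le N_Y + N_{P Q},
\end{equation}
where $N_{P Q}$ counts independent products of oppositely R-charged fields which occur in $W$ only linearly and only in cubic terms.  The models of~\cite{BS, NY} violate \eqref{eq:count} and still have SUSY vacua.  Second, the complexified R-transformation $\phi_i \to e^{r_i \alpha} \phi_i$ multiplies $\partial_i W$ by $e^{(2 - r_i) \alpha}$.  Hence $V$ tends to zero along an orbit of this transformation exactly when one of the two systems
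\begin{equation} \label{eq:run}
\{ \partial_i W = 0 \mid r_i \ge 2 \}
\qquad \text{or} \qquad
\{ \partial_i W = 0 \mid r_i \le 2 \}
\end{equation}
has a solution~\cite{Ferretti, CDFM, SW}.  Non-R $U(1)$ symmetries give analogous tests~\cite{AKOY, SW}.

\section{The F-terms of a generic superpotential}

In this section we allow any family of superpotentials
\begin{equation} \label{eq:family}
W = W_0 + \sum_\alpha c_\alpha g_\alpha,
\end{equation}
where $W_0$ and the finitely many $g_\alpha$ are fixed polynomials.  Let $\mathbb{K} = \mathbb{C}(c, \phi)$ be the field of rational functions of the coefficients and the fields.  Regard the fermion mass matrix $H_{i j} = \partial_i \partial_j W$ as a symmetric matrix over $\mathbb{K}$, and define
\begin{equation}
\mathcal{K} = \{ v \in \mathbb{K}^n \mid H v = 0 \}, \qquad
Z = \{ i \mid v_i \ne 0 \text{ for some } v \in \mathcal{K} \}.
\end{equation}

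The first lemma says that each term with a free coefficient is at most linear along the null directions of $H$.  It is a version of the classical linearity of general contact loci in projective duality~\cite{GKZ}.  We give a direct proof.

\begin{lemma} \label{le:lin}
Let $g$ be a complex linear combination of the $g_\alpha$, and let $v \in \mathcal{K}$.  Then $g(\phi + t v) \in \mathbb{K}[t]$ has degree at most one in $t$.
\end{lemma}

\begin{proof}
Write $g^{(k)}(v^1, \dots, v^k) = \sum v^1_{i_1} \cdots v^k_{i_k} \, \partial_{i_1} \cdots \partial_{i_k} g$, and let $e_j$ be the coordinate vectors.  Take $u, v \in \mathcal{K}$.  Differentiate $H v = 0$ with respect to $c_\alpha$ or $\phi_j$, and contract with $u$.  Since $u^T H = 0$, the derivative of $v$ drops out, and we obtain
\begin{equation} \label{eq:second}
g_\alpha^{(2)}(u, v) = 0, \qquad
W^{(3)}(u, v, e_j) = 0.
\end{equation}
Now apply $D_u = \sum_j u_j \partial_j$ to $(H v)_i = 0$.  This gives $W^{(3)}(u, v, e_i) + (H D_u v)_i = 0$, so $D_u v \in \mathcal{K}$ by \eqref{eq:second}.

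We claim that $g^{(k)}$ vanishes on vectors in $\mathcal{K}$ for all $k \ge 2$.  The case $k = 2$ is in \eqref{eq:second}.  If the claim holds for $k$, applying $D_u$ to it gives
\begin{equation}
g^{(k + 1)}(u, v^1, \dots, v^k)
+ \sum_{l = 1}^k g^{(k)}(v^1, \dots, D_u v^l, \dots, v^k) = 0.
\end{equation}
Each term of the sum vanishes because $D_u v^l \in \mathcal{K}$, so the claim holds for $k + 1$.  The lemma follows from the Taylor expansion of $g(\phi + t v)$.
\end{proof}

The second lemma says that the F-terms outside $Z$ cost no energy.

\begin{lemma} \label{le:red}
For generic $c$,
\begin{equation} \label{eq:red}
E = \inf_\phi \sum_{i \in Z} \lvert \partial_i W \rvert^2.
\end{equation}
In particular $E = 0$ if no field in $Z$ appears in a linear term of $W$.
\end{lemma}

\begin{proof}
We use a standard fact~\cite{Mumford}: the closure of the image of a polynomial map on $\mathbb{C}^n$, in the ordinary topology, is an irreducible algebraic variety whose dimension is the maximal rank of the Jacobian.  Let $\mathcal{F}$ be this variety for the map $(\partial_i W)_{i = 1, \dots, n}$, and $\mathcal{F}_Z$ that for the map $(\partial_i W)_{i \in Z}$.

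Put $\nu = \dim \mathcal{K}$.  Then $H$ has rank $n - \nu$ over $\mathbb{K}$.  For generic $c$ a non-zero minor of this size remains a non-zero polynomial in $\phi$, so $\dim \mathcal{F} = n - \nu$.  All linear relations among the rows of $H$ involve only rows in $Z$.  These rows therefore have rank $\lvert Z \rvert - \nu$ over $\mathbb{K}$, and $\dim \mathcal{F}_Z \le \lvert Z \rvert - \nu$.  Thus $\mathcal{F}_Z \times \mathbb{C}^{n - \lvert Z \rvert}$ is an irreducible variety of dimension at most $n - \nu$ which contains $\mathcal{F}$, and so
\begin{equation}
\mathcal{F} = \mathcal{F}_Z \times \mathbb{C}^{n - \lvert Z \rvert}.
\end{equation}
The two sides of \eqref{eq:red} are the squared distances from the origin to $\mathcal{F}$ and to $\mathcal{F}_Z$, which are equal.  The last statement follows by evaluating the sum in \eqref{eq:red} at $\phi = 0$.
\end{proof}

\section{The reversed theorem}

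Let $\delta$ be the lowest degree of a non-zero polynomial of charge $\chi^{-1}$, with $\delta = \infty$ if there is none.  This number depends only on the symmetry.  For $G = U(1)_R$ it is the lowest degree of a monomial of R-charge $-2$.

\begin{theorem} \label{th:main}
Let $G$ be any compact symmetry group, and let $N_X \ge 1$.
\begin{enumerate}
\item[(a)] If $\delta < \infty$, a generic model of any degree $d \ge \delta + 2$ has $E = 0$.
\item[(b)] If $\delta = \infty$, then for every polynomial $W$ of charge $\chi$ and every point $\phi$, there is a point $\phi^0$ which preserves a continuous R-symmetry and has $V(\phi^0) \le V(\phi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $s \ne 0$ have charge $\chi^{-1}$ and degree $\delta$.  Each $X_i^2 s$ has charge $\chi$ and degree at most $d$, so it belongs to the family.  For $v \in \mathcal{K}$, Lemma~\ref{le:lin} shows that
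\begin{equation}
(X_i + t v_{X_i})^2 \, s(\phi + t v)
\end{equation}
has degree at most one in $t$.  The second factor is a non-zero element of $\mathbb{K}[t]$, since its constant term is $s(\phi)$.  Hence $v_{X_i} = 0$.  So $Z$ contains none of the $X_i$, and $E = 0$ by Lemma~\ref{le:red}.

(b) There is no non-zero polynomial of charge $\chi^{-k}$ for any $k \ge 1$, since multiplying it by $X_1^{k - 1}$ would give one of charge $\chi^{-1}$.  Following King's treatment of stability with respect to a character~\cite{King}, let the complexified group $G_\mathbb{C}$ act on $\mathbb{C}^n \times \mathbb{C}$ by
\begin{equation}
g (\phi, z) = (g \phi, \chi(g) z).
\end{equation}
In an invariant polynomial $\sum_k z^k s_k(\phi)$, each $s_k$ has charge $\chi^{-k}$, so only $s_0$ can be non-zero.  Thus every invariant which vanishes on $S = \mathbb{C}^n \times \{ 0 \}$ vanishes identically.  Invariants of a reductive group separate disjoint closed invariant algebraic sets.  Therefore the closure of the orbit of $(\phi, 1)$ meets $S$.  The same holds for the orbit under the identity component of $G_\mathbb{C}$, because $S$ is invariant and there are finitely many components.  From now on we replace $G$ and $G_\mathbb{C}$ by their identity components.

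We use the Hilbert-Mumford criterion in the following form~\cite[Theorem 1.4]{Kempf}.  If a connected reductive group acts on an affine variety, and the closure of the orbit of $x$ meets a closed invariant subvariety $S$, then there is an algebraic one-parameter subgroup $\lambda$ such that $\lim_{t \to 0} \lambda(t) x$ exists and lies in $S$.  In our case this means that
\begin{equation} \label{eq:limit}
\lim_{t \to 0} \lambda(t) \phi \ \text{ exists}, \qquad
\chi(\lambda(t)) = t^k \ \text{ with } k > 0.
\end{equation}

We may arrange that $\lambda(U(1)) \subset G$.  Indeed, $g \lambda(U(1)) g^{-1} \subset G$ for some $g \in G_\mathbb{C}$, by conjugacy of maximal compact subgroups.  Let $P$ be the parabolic subgroup of elements $p$ for which $\lambda(t) p \lambda(t)^{-1}$ converges as $t \to 0$.  The Iwasawa decomposition gives $g = h p$ with $h \in G$ and $p \in P$.  Then $p \lambda p^{-1}$ maps $U(1)$ into $G$.  It still satisfies \eqref{eq:limit}, because $\chi$ is invariant under conjugation and
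\begin{equation}
p \lambda(t) p^{-1} \phi
= p \left ( \lambda(t) p^{-1} \lambda(t)^{-1} \right ) \lambda(t) \phi.
\end{equation}

Now $\lambda(U(1))$ is a continuous R-symmetry, and it fixes $\phi^0 = \lim_{t \to 0} \lambda(t) \phi$.  Choose orthonormal coordinates in which $\lambda(t)$ multiplies $\phi_i$ by $t^{k_i}$.  At every point $\psi$ we have
\begin{equation}
(\partial_i W)(\lambda(t) \psi) = t^{k - k_i} (\partial_i W)(\psi).
\end{equation}
For $k_i \ne k$, taking $\psi = \phi^0$ gives $\partial_i W(\phi^0) = 0$.  For $k_i = k$, taking $\psi = \phi$ and $t \to 0$ gives $\partial_i W(\phi^0) = \partial_i W(\phi)$.  Hence $V(\phi^0) \le V(\phi)$.
\end{proof}

The proof of (a) needs only one free coefficient.  If $W_0$ is any polynomial whose linear part is $a X$, and $s$ is any non-zero polynomial, the same argument shows that $W_0 + c X^2 s$ has $E = 0$ for all but finitely many $c$.  Witten's runaway model $a X + c X^2 \phi$~\cite{Witten} is the simplest instance.

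\begin{corollary} \label{co:rev}
Consider a generic model with a compact symmetry group.  Let its degree be at least $\delta + 2$ if $\delta < \infty$, and arbitrary if $\delta = \infty$.
\begin{enumerate}
\item[(i)] If $E > 0$, then $G$ contains a continuous R-symmetry.
\item[(ii)] If ground states exist and none of them preserves a continuous R-symmetry, then they are SUSY vacua.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose $E > 0$.  Then $N_X \ge 1$, and $\delta = \infty$ by Theorem~\ref{th:main}(a).  Theorem~\ref{th:main}(b) provides a continuous R-symmetry.  Applied to a ground state, it gives a ground state which preserves one.  This proves both statements.
\end{proof}

Part (i) is the necessary condition of Nelson and Seiberg, stated for the vacuum energy.  Part (ii) is the opposite of their sufficient condition.  At high degree, every R-symmetric model whose ground states all break the R-symmetries is a counterexample to that condition.  Such models exist at every degree $d \ge 3$, for instance with R-charges $\{ 2, 4, -4, -2, 8 \}$~\cite{NY}.

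We next specialize to $G = U(1)_R$ with rational R-charges.  This covers all models whose R-charges are fixed by $W$, such as those of~\cite{BS, BKLRS}.

\begin{corollary} \label{co:count}
Consider a generic model of degree $d \ge 2$ with $G = U(1)_R$.
\begin{enumerate}
\item[(i)] If some field has R-charge $- 2 p / q$ with positive integers $p, q$, and $d \ge p + q + 1$, then $E = 0$.
\item[(ii)] If no R-charge is negative, then there is an R-symmetric ground state, and $E > 0$ exactly when $N_X > N_Y$.
\end{enumerate}
Thus, for all sufficiently large $d$,
\begin{equation} \label{eq:rule}
E > 0
\quad \Longleftrightarrow \quad
N_X > N_Y \ \text{ and } \ r_i \ge 0 \text{ for all } i.
\end{equation}
\end{corollary}

\begin{proof}
We may assume $N_X \ge 1$.  For (i), let $A$ be the field of R-charge $- 2 p / q$.  The monomial $X_1^{p - 1} A^q$ has R-charge $-2$, so $\delta \le p + q - 1$ and Theorem~\ref{th:main}(a) applies.

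Part (ii) is the usual counting argument~\cite{KLS, LS2}.  The F-terms $f_i = \partial W / \partial X_i$ have R-charge $0$, so they are generic polynomials of degree $d - 1$ in the $Y_j$ alone.  All other F-terms carry non-zero R-charge and vanish when only the $Y_j$ are non-zero.  So $E = \inf_Y \sum_i \lvert f_i \rvert^2$.  If $N_X \le N_Y$, the generic $f_i$ have a common zero.  If $N_X > N_Y$, their homogenizations have no common zero in $\mathbb{P}^{N_Y}$.  Compactness then gives $\sum_i \lvert f_i \rvert^2 \ge \kappa (1 + \lvert Y \rvert^2)^{d - 1}$ with $\kappa > 0$, so the infimum is positive and attained.
\end{proof}

The revised theorem predicts a SUSY breaking global minimum whenever $N_X > N_Y$.  By \eqref{eq:rule}, at high degree this prediction fails for every model with a negative R-charge, and holds for all the others.

The bound in (i) cannot be lowered in general.  With just the two fields $X$ and $A$, and coprime $p, q$, the allowed monomials are $X (X^p A^q)^k$.  So $W = a X$ and $E > 0$ for $d \le p + q$.  For $p = q = 1$ the bound is $d \ge 3$.  Hence every generic renormalizable model with an R-charge $-2$ field has $E = 0$.  All such models in the class without SUSY vacua in~\cite{BKLRS} therefore have a SUSY runaway and no ground state.

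\section{The necessary and sufficient condition at fixed degree}

Below the threshold, the answer depends on which terms are present.  We now take
\begin{equation} \label{eq:mono}
W = \sum_{m \in \mathcal{A}} c_m \phi^m, \qquad
\phi^m = \phi_1^{m_1} \cdots \phi_n^{m_n},
\end{equation}
with an arbitrary finite set of exponents $\mathcal{A} \subset \mathbb{Z}_{\ge 0}^n$ and generic $c_m$.  This includes generic models of every degree with any Abelian symmetry, continuous or discrete.  Write $f_i = \partial_i W$, and let $\mathcal{A}_i$ be the set of exponents occurring in $f_i$.

Call a set $J$ of fields \emph{linear} if $\sum_{i \in J} m_i \le 1$ for all $m \in \mathcal{A}$.  The $f_i$ with $i \in J$ then do not involve the fields in $J$, and their coefficients are mutually independent.  Call a linear set \emph{overdetermined} if
\begin{equation} \label{eq:over}
\dim \operatorname{span} \bigcup_{i \in J} \mathcal{A}_i < \lvert J \rvert.
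\end{equation}
This says that its F-terms depend on fewer than $\lvert J \rvert$ independent monomials, as in O'Raifeartaigh's model~\cite{OR}.  The \emph{core} $\mathcal{C}$ is the union of all overdetermined sets which are minimal under inclusion.  It depends only on $\mathcal{A}$, and may be empty.

\begin{theorem} \label{th:core}
The core is a linear set, and for generic coefficients
\begin{equation} \label{eq:core}
E = \inf_\phi \sum_{i \in \mathcal{C}} \lvert f_i \rvert^2.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{le:red}, it suffices to show that $Z$ is linear and equal to $\mathcal{C}$.  Since $\mathbb{K}$ is infinite, some $v \in \mathcal{K}$ has $v_i \ne 0$ for all $i \in Z$.  The polynomial $\prod_i (\phi_i + t v_i)^{m_i}$ has degree $\sum_{i \in Z} m_i$ in $t$.  By Lemma~\ref{le:lin} this is at most one for each $m \in \mathcal{A}$, so $Z$ is linear.

Let $J$ be any linear set, and multiply column $j$ of $H$ by $\phi_j$.  Row $i \in J$ becomes
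\begin{equation}
\sum_{a \in \mathcal{A}_i} c_{a + e_i} \phi^a \, a,
\end{equation}
where the scalars $c_{a + e_i} \phi^a$, for all $i \in J$ and $a \in \mathcal{A}_i$, are algebraically independent.  By multilinearity of minors, the rows in $J$ are independent if and only if one can choose linearly independent vectors $a_i \in \mathcal{A}_i$, $i \in J$.  Rado's theorem~\cite{Rado} states that such a choice exists if and only if every $J' \subseteq J$ has $\dim \operatorname{span} \bigcup_{i \in J'} \mathcal{A}_i \ge \lvert J' \rvert$.  Consequently, the minimal overdetermined sets are exactly the linear sets which index a minimal dependent set of rows of $H$.

A row occurs in some linear relation if and only if it belongs to a minimal dependent set of rows.  So $Z$ is the union of all such sets.  Each of them is linear, being a subset of $Z$.  Hence $Z = \mathcal{C}$.
\end{proof}

The linearity of $Z$ is the counterpart, for the F-term map, of the Cayley structure of dual defective toric varieties~\cite{CC, FI}.  The right side of \eqref{eq:core} is the vacuum energy of the superpotential $\sum_{i \in \mathcal{C}} \phi_i f_i$, as one sees by setting the fields in $\mathcal{C}$ to zero.  This superpotential has an R-symmetry with R-charges $2$ and $0$ only.  Thus every generic model \eqref{eq:mono} has the same vacuum energy as an O'Raifeartaigh model formed from some of its own terms.

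It remains to decide when \eqref{eq:core} vanishes.  Give each field a weight $w_j \in \mathbb{Z}$, describing a scaling $\phi_j \sim \epsilon^{w_j}$ as $\epsilon \to 0$, and put
\begin{equation}
\mu_i(w) = \min_{a \in \mathcal{A}_i} a \cdot w,
\end{equation}
with $\mu_i = + \infty$ if $f_i = 0$.  The terms of $f_i$ which attain the minimum are its leading terms.  Call a linear set $J$ \emph{balanced} if there is a weight vector $w$ with the following property:
\begin{quote}
For each $i \in J$ with $\mu_i(w) \le 0$ one can choose two leading exponents $a_i, b_i \in \mathcal{A}_i$, in such a way that the differences $a_i - b_i$ are linearly independent.
\end{quote}
So each F-term either decays term by term, or has two leading terms which can cancel independently of the other cancellations.  The empty set is balanced.

\begin{theorem} \label{th:bal}
For generic coefficients, $E = 0$ if and only if the core is balanced.  Equivalently, $E > 0$ if and only if some linear set is not balanced.
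\end{theorem}

\begin{proof}
We show that for any linear set $J$ and generic coefficients,
\begin{equation} \label{eq:equiv}
\inf_\phi \sum_{i \in J} \lvert f_i \rvert^2 = 0
\quad \Longleftrightarrow \quad
J \text{ is balanced}.
\end{equation}
Both statements then follow from Theorem~\ref{th:core} and $V \ge \sum_{i \in J} \lvert f_i \rvert^2$.  The argument uses leading terms along curves, in the manner of Bernstein~\cite{Bernstein}.  Given $w$, put $I = \{ i \in J \mid \mu_i(w) \le 0 \}$, and let $h_i$ be the sum of the leading terms of $f_i$.

Suppose that $J$ is balanced with weights $w$.  Consider the coefficients for which the system $h_i = 0$, $i \in I$, has a solution $\xi \in (\mathbb{C}^*)^n$ with Jacobian of rank $\lvert I \rvert$.  They form a constructible set, by Chevalley's theorem.  This set contains a choice with $h_i = \phi^{a_i} - \phi^{b_i}$, for which $\xi = (1, \dots, 1)$ is a solution with Jacobian rows $a_i - b_i$.  By the implicit function theorem it contains a neighborhood of that choice.  A constructible set with non-empty interior contains all generic points, so such a solution exists for generic coefficients.  Substituting $\phi_j = \epsilon^{w_j} \xi_j$ gives
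\begin{equation} \label{eq:lead}
\epsilon^{- \mu_i} f_i = h_i(\xi) + O(\epsilon),
\end{equation}
where the right side is a polynomial in $\epsilon$ and $\xi$.  The implicit function theorem now gives a continuous $\xi(\epsilon)$ with $f_i = 0$ for all $i \in I$ and small $\epsilon \ne 0$.  The remaining $f_i$ with $i \in J$ have $\mu_i > 0$ and tend to zero.  So the infimum vanishes.

Conversely, suppose that the infimum vanishes.  By continuity we may restrict $\phi$ to $(\mathbb{C}^*)^n$.  Let $\Gamma \subset (\mathbb{P}^1)^n \times \mathbb{C}^J$ be the graph of $(f_i)_{i \in J}$ over $(\mathbb{C}^*)^n$.  By compactness of $(\mathbb{P}^1)^n$, the closure of $\Gamma$ contains a point $(\phi_*, 0)$.  The curve selection lemma gives a holomorphic disc centered at this point and lying in $\Gamma$ away from its center.  Along it,
\begin{equation}
\phi_j = \epsilon^{w_j} (\xi_j + O(\epsilon)), \qquad
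w_j \in \mathbb{Z}, \quad \xi_j \ne 0,
\end{equation}
and $f_i \to 0$ for all $i \in J$.  By \eqref{eq:lead}, $h_i(\xi) = 0$ for each $i \in I$.  Fix a leading exponent $b_i$ for each such $i$.  Then
\begin{equation} \label{eq:solve}
c_{b_i + e_i} = - \sum_{a \ne b_i} c_{a + e_i} \, \xi^{a - b_i}, \qquad i \in I,
\end{equation}
where $a$ runs over the leading exponents of $f_i$.  Let $c'$ denote all coefficients other than those on the left side.

Assume that no linearly independent choice of differences $a_i - b_i$ exists.  Row $i$ of the Jacobian of the right side of \eqref{eq:solve} with respect to $\log \xi$ is a combination of the vectors $a - b_i$.  By multilinearity, this Jacobian has rank less than $\lvert I \rvert$ everywhere.  The map $(c', \xi) \mapsto c$ defined by \eqref{eq:solve} then has a nowhere surjective differential, so its image lies in a proper algebraic subset.  As $w$ varies, only finitely many sets $I$ and collections of leading terms occur.  Generic coefficients avoid all the corresponding subsets, so the assumption is false and $J$ is balanced.
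\end{proof}

The test is finite and does not involve the coefficients.  The core is found from the ranks in \eqref{eq:over}.  For each choice of $I$ and of pairs $a_i, b_i$, the conditions on $w$ are homogeneous linear equations and inequalities with integer coefficients.

\section{Examples and a new runaway model}

The superpotential of Brister and Sun~\cite{BS} consists of the monomials
\begin{equation}
X, \ X B C, \ \Xi_1 A_1, \ \Xi_1 B^2, \ \Xi_1^2 A_3, \ \Xi_2 A_2, \ \Xi_2 A_3^2, \
\Xi_3 B, \ \Xi_3 A_2^2, \ \Xi_3 A_1 C.
\end{equation}
Its maximal linear sets are $\{ X, \Xi_2, \Xi_3 \}$, $\{ X, \Xi_2, A_1 \}$ and $\{ C, \Xi_2 \}$.  Their F-terms contain the monomials $(B C, A_2, B)$, $(B C, A_2, \Xi_1)$ and $(X B, A_2)$ respectively, and each list has independent exponents.  So the core is empty, and $E = 0$ follows without solving any F-term equation.

For an example with $E > 0$, take the tree-level R-symmetry breaking model of~\cite{Sun}, in the form given in~\cite{SW}:
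\begin{equation} \label{eq:tree}
W = \lambda \phi_1 (\phi_4 \phi_5 - m^2) + \mu \phi_2 \phi_4 + \nu \phi_3 \phi_5
    + a \phi_5^2 \phi_6 + b \phi_4 \phi_6 \phi_7 + \sigma \phi_7^3.
\end{equation}
The maximal linear sets are $\{ \phi_1, \phi_2, \phi_3, \phi_6 \}$ and $\{ \phi_3, \phi_4 \}$.  The only minimal overdetermined set is $\{ \phi_1, \phi_2, \phi_3 \}$, which is therefore the core.  To balance it, the constant term in $f_1$ requires $w_4 + w_5 = 0$, while the monomials $f_2$ and $f_3$ require $w_4 > 0$ and $w_5 > 0$.  So $E > 0$.  For $\lvert \lambda^2 m^2 \rvert > \lvert \mu \nu \rvert$, the sum in \eqref{eq:core} is minimized only at $\phi_4 \phi_5 \ne 0$.  The other F-terms can then be set to zero using $\phi_7$, $\phi_6$, $\phi_2$ and $\phi_3$.  So ground states exist, and all of them break both SUSY and the R-symmetry.  This shows that Corollary~\ref{co:rev} needs a hypothesis on the degree.  Since $\phi_4$ has R-charge $- 2 / 9$, the generic model with the same R-charges has $E = 0$ for every $d \ge 11$.

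Finally, we give a model for which both conditions of Section 2 miss the vanishing of $E$.  Take seven fields with R-charges
\begin{equation} \label{eq:charges}
\{ r_X, r_B, r_C, r_{\Xi_1}, r_{\Xi_2}, r_{A_1}, r_{A_2} \}
= \frac{1}{3} \{ 6, 1, -1, 5, 7, -4, 2 \}.
\end{equation}
The ways to write $6$ as a sum of at most three of these integers, allowing repetition, are $6$, $5 + 1$, $7 - 1$, $6 + 1 - 1$, $5 + 5 - 4$, $5 - 1 + 2$ and $2 + 2 + 2$.  So the generic renormalizable superpotential is
\begin{equation} \label{eq:new}
W = X (a + b B C) + m_1 \Xi_1 B + m_2 \Xi_2 C
    + \lambda \Xi_1^2 A_1 + \kappa \Xi_1 C A_2 + \eta A_2^3.
\end{equation}
These terms fix the R-charges uniquely, so there is no additional $U(1)$ symmetry.  Both $B$ and $C$ have mass terms, which gives $N_X = 1$ and $N_Y = N_{P Q} = 0$, in violation of \eqref{eq:count}.

The first system in \eqref{eq:run} is $a + b B C = m_2 C = 0$, which is inconsistent.  The second contains the equations for $A_1$, $A_2$, $\Xi_1$ and $X$:
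\begin{equation}
\lambda \Xi_1^2 = 0, \quad
\kappa \Xi_1 C + 3 \eta A_2^2 = 0, \quad
m_1 B + 2 \lambda \Xi_1 A_1 + \kappa C A_2 = 0, \quad
a + b B C = 0.
\end{equation}
The first three force $\Xi_1 = A_2 = B = 0$, which contradicts the fourth.  Thus the model has no SUSY vacuum, and no SUSY runaway generated by a symmetry.

However, the maximal linear sets are $\{ X, \Xi_2, A_1 \}$, $\{ B, \Xi_2, A_1 \}$ and $\{ C, A_1 \}$.  Their F-terms contain the independent monomials $(B C, C, \Xi_1^2)$, $(X C, C, \Xi_1^2)$ and $(\Xi_2, \Xi_1^2)$.  The core is empty, so $E = 0$.  One can confirm this on the curve
\begin{equation}
\begin{gathered}
C = \Xi_1 = \epsilon, \quad
A_2 = 0, \quad
X = - \frac{m_1}{b},\\
B = - \frac{a}{b \epsilon}, \quad
\Xi_2 = - \frac{a m_1}{b m_2 \epsilon}, \quad
A_1 = \frac{a m_1}{2 b \lambda \epsilon^2}.
\end{gathered}
\end{equation}
There the F-terms of $X$, $B$, $C$ and $\Xi_1$ vanish, and
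\begin{equation}
V = \lvert m_2 \rvert^2 \lvert \epsilon \rvert^2
    + \left ( \lvert \lambda \rvert^2 + \lvert \kappa \rvert^2 \right ) \lvert \epsilon \rvert^4
  \to 0
\qquad \text{as } \epsilon \to 0.
\end{equation}

\section{Discussions}

The counterexamples of~\cite{STY1, BS, NY} showed that a broken R-symmetry can coexist with unbroken SUSY in a generic model.  Corollary~\ref{co:rev} shows that, at high degree, there is no other possibility when all ground states break the R-symmetries.  Tree-level breaking of both SUSY and the R-symmetry throughout the set of ground states, as in~\cite{CDFM, Sun, KS}, is thus possible in a generic model only because its degree is below $\delta + 2$.  The corollary does not exclude the familiar situation in which a pseudomodulus connects R-symmetry breaking ground states to an R-symmetric one.  At any degree, Theorem~\ref{th:core} identifies the source of positive vacuum energy in Abelian models as an O'Raifeartaigh subsystem, and Theorem~\ref{th:bal} replaces the sufficient conditions \eqref{eq:count} and \eqref{eq:run} for $E = 0$ by an exact one.

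These results concern the classical potential with a minimal K\"ahler potential and no gauge fields.  The distinction between $E = 0$ and $E > 0$ is unchanged for any K\"ahler metric bounded above and below by constant multiples of the flat one.  In an effective theory, a zero-energy region created by higher-dimensional operators may lie beyond the cutoff, and metastable SUSY breaking vacua are not excluded.  Our conditions also do not say whether a vanishing infimum is attained at finite field values.  For R-symmetric models of the form \eqref{eq:mono}, that is a question about the singular points of a general hypersurface $W = 0$, to which the Newton polytope methods of~\cite{ACG} apply.  For non-Abelian symmetries, a combinatorial condition for $E = 0$ at fixed degree remains to be found.  Lemmas~\ref{le:lin} and~\ref{le:red} hold in that case as well, and reduce the problem to the F-terms in $Z$.

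\end{document}
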